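\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\bc}{bc}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Optimal Bound for\\ Non-Adaptive Vantage Point Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{vantage point selection}, querying a vertex of an $n$-vertex graph exposes the edge of least capacity on each shortest path out of it. An algorithm that makes $\alpha k$ queries without seeing the capacities is compared with the best $k$ queries in hindsight. Gao, Wein, and Wu recently proved that the optimal competitive ratio of a randomized non-adaptive algorithm is, up to polylogarithmic factors,
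$$
\rho=\min\left\{\frac{n}{\alpha k},\ \max\left(\sqrt{\frac n\alpha},\ \frac{n^{2/3}}{\alpha k^{1/3}}\right)\right\}.
$$

We give simpler proofs of both halves of their theorem, for all parameters and including the running time. The algorithm is a single peeling loop. The hard instance consists of ordinary butterflies that share their sinks, together with one comb, and all of its shortest paths are described by one short lemma. Each of the two bounds is within a single logarithmic factor of $\rho$.
\end{abstract}

\section{Introduction}

This paper concerns the \emph{vantage point selection} problem of Ashvinkumar, Chowdhury, Gao, Goswami, Mitchell, and Polishchuk~\cite{ACG}. We are shown a weighted undirected graph whose shortest paths are unique, but not the distinct \emph{capacities} of its edges. The \emph{bottleneck} of a path is its edge of least capacity, and a \emph{query} at a vertex reveals the bottlenecks of all shortest paths that start there. We must commit to $\alpha k$ queries in advance. The \emph{competitive ratio} is the number of edges that the best $k$ queries reveal, divided by the expected number that ours reveal.

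\paragraph{Motivation}
The problem models Internet measurement, where probes locate slow links but can be launched from only a few machines~\cite{ACG}. Its optimal ratio has three regimes, and a short proof makes it easier to see where each of them comes from.

\paragraph{Prior Work}$ $\\
\textbf{Single-query setting.}
For $\alpha=k=1$, Ashvinkumar et al.~\cite{ACG} proved a lower bound of $\tilde\Omega(\sqrt n)$, and upper bounds of $O(\sqrt n)$ on trees and $O(n^{2/3})$ on planar graphs. Gao, Wein, and Wu~\cite{GWW} then showed that the answer on general graphs is $\tilde\Theta(n^{2/3})$.

\medskip\noindent\textbf{General multi-query setting.}
The same paper~\cite{GWW} settles the non-adaptive problem for all $\alpha$ and $k$, and we know of no other proof. Its algorithm has four subroutines and three nested loops, which balance degree thresholds against betweenness centrality. Its hard instance has two shortcut structures and nine classes of capacities, and is analyzed by going through pairs of seven types of vertices. This suggests the following.

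\begin{center}
\emph{Question: Can the optimal ratio be derived without nested phases\\ and without a case analysis over pairs of vertex types?}
\end{center}

\subsection{Our Results}

We show that it can, by reproving the main theorem of~\cite{GWW} from first principles in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\alpha,k$ be positive integers with $\alpha k\le n$, and put
$$
\rho:=\min\left\{\frac{n}{\alpha k},\ \max\left(\sqrt{\frac n\alpha},\ \frac{n^{2/3}}{\alpha k^{1/3}}\right)\right\}.
$$
On $n$-vertex graphs with unique shortest paths, the optimal competitive ratio of a randomized non-adaptive algorithm is $O(\rho\log n)$ and $\Omega(\rho/\log n)$. On graphs with $m$ edges, the upper bound is attained in time $\tilde O(n(n+m))$.
\end{theorem}

Setting $\alpha=k=1$ gives the single-query bound $\tilde\Theta(n^{2/3})$.

\section{Technical Overview}

\subsection{Algorithm}

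We keep the plan of~\cite{GWW}, which is to sample from three sets: a greedy hitting set $S$ for shortest paths, a set $T$ of sources that have many paths missing $S$, and the set of all vertices. We also keep their key inequality, that the number of paths with a given bottleneck is at most the number of their sources times the number of their targets.

What changes is how $S$ and $T$ are found. We delete paths until none remain. If some vertex lies on a large fraction of the remaining paths, it joins $S$ and its paths are deleted. Otherwise we delete the paths of the source that has the fewest, as in the smallest-last ordering of Matula and Beck~\cite{MB}. Let $d$ be the largest number of paths deleted in one step of the second kind. Then no source has more than $d$ paths that miss $S$. On the other hand, at some moment every remaining source had at least $d$ paths and no vertex was congested. The loop thus finds the right degree threshold by itself. We then bound the probability of revealing each edge separately, which avoids a recurrence over the queries.

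\subsection{Lower Bound}

From~\cite{GWW} we take the use of butterflies with a hidden high-capacity tree, shared filler vertices, and a low-capacity layer in the middle. The idea of diverting unwanted paths onto shortcuts is also theirs. We make two changes.

First, all shortcuts are replaced by one gadget that does not depend on the structure of the butterflies. It is known that weighting the arcs of an acyclic digraph by their spans in a topological order turns directed paths into shortest paths; see, e.g., \cite[Proposition~54]{AVW} and \cite[Lemma~4.6]{HXX}. We run a \emph{comb} alongside this order, slightly longer than the directed paths but shorter than any path that turns around. It captures every pair that is not joined by a directed path. With random capacities on its spine, the comb gives up only $O(\log n)$ edges per query, by the record-counting argument used in~\cite{ACG}. So only directed paths remain to be analyzed.

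Second, we use plain binary butterflies in place of the two-phase expansion. Outside the hidden trees, capacities simply grow with the distance from one fixed level.

\section{Preliminaries}

Let $G=(V,E)$ be the input graph, with non-negative weights. Write $\mathcal P$ for the family that contains the shortest path from $s$ to $t$ for each ordered pair $s\neq t$ in a common component. We call $s$ the \emph{source} and $t$ the \emph{target} of this path. By uniqueness, $\mathcal P$ is closed under reversal and under taking subpaths with at least one edge.

\paragraph{Query model.}
Let $R(u)$ be the set of bottlenecks of the paths in $\mathcal P$ that have $u$ as an endpoint, and let $R(U):=\bigcup_{u\in U}R(u)$ for $U\subseteq V$.

\paragraph{Objective.}
Throughout, $K:=\alpha k$. A non-adaptive algorithm draws a set $X$ of at most $K$ vertices from a distribution that does not depend on the capacities. We write $\ALG_K:=|R(X)|$ and $\OPT_k:=\max_{|U|\le k}|R(U)|$. Note that $\rho\ge1$. The base of $\log$ is $2$.

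\section{Upper Bound}

The algorithmic half of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:upper}
There is a randomized non-adaptive algorithm that runs in time $\tilde O(n(n+m))$ and, for every assignment of capacities, satisfies
$$
\OPT_k\le 8\rho\,(1+\ln n)\cdot\E[\ALG_K].
$$
\end{theorem}

\subsection{The Algorithm}

We may assume that $\mathcal P\neq\emptyset$. For $Q\subseteq\mathcal P$, let $\bc_Q(x)$ be the number of paths in $Q$ that contain the vertex $x$, possibly as an endpoint, and let $\deg_Q(x)$ be the number whose source is $x$.

\begin{algorithm}[H]
\caption{\textsc{HitOrPeel}}\label{alg}
\begin{algorithmic}[1]
\STATE $Q\gets\mathcal P$, \ $S\gets\emptyset$, \ $T\gets V$, \ $d\gets0$
\WHILE{$Q\ne\emptyset$}
  \IF{some vertex $x$ has $\bc_Q(x)\ge |Q|/(K\rho)$}
    \STATE \emph{Hit:} add $x$ to $S$, and delete from $Q$ all paths containing $x$.
  \ELSE
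    \STATE Let $x$ be a vertex with the smallest positive value of $\deg_Q(x)$.
    \STATE If $\deg_Q(x)>d$, set $d\gets\deg_Q(x)$ and $T\gets\{s\mid \deg_Q(s)>0\}$.\label{line:record}
    \STATE \emph{Peel:} delete from $Q$ all paths with source $x$.
  \ENDIF
\ENDWHILE
\STATE Make $K$ independent queries. For each, pick one of $S,T,V$ uniformly at random, and then a uniformly random vertex of that set.
\end{algorithmic}
\end{algorithm}

A vertex is hit at most once and peeled at most once, so there are at most $2n$ iterations. In the last one, some vertex lies on all remaining paths, so that iteration is a hit and $S\ne\emptyset$.

For the analysis, fix the capacities and define
$$
W_e:=\{u\in V\mid e\in R(u)\},\qquad
f_e:=\max_{U\in\{S,T,V\}}\frac{|W_e\cap U|}{|U|},\qquad
A:=\sum_{e\in E}\min\{1,Kf_e\}.
$$
We will see that the algorithm reveals at least $A/4$ edges in expectation. Two lemmas relate $A$ to the optimum.

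\begin{lemma}\label{lem:hit}
At termination, $|S|\le1+2K\rho\ln n$ and $\OPT_k\le|R(S)|+kd$.
\end{lemma}

\begin{lemma}\label{lem:peel}
If $\rho\ge\sqrt{n/\alpha}$ and $\rho\ge n^{2/3}/(\alpha k^{1/3})$, then at termination $kd\le\rho A$.
\end{lemma}

\subsection{Competitive Ratio Analysis}

\subsubsection{Proof of Lemma~\ref{lem:hit}}

\begin{proof}
As in the usual analysis of greedy set cover, each hit multiplies $|Q|$ by at most $1-1/(K\rho)$. Since $Q\ne\emptyset$ before the last hit, $1\le n^2\exp(-(|S|-1)/(K\rho))$. This is the first claim.

If a path contains a vertex $x\in S$, then its bottleneck is also the bottleneck of one of the two pieces into which $x$ cuts it, and so lies in $R(x)$ (an observation from~\cite{ACG}). A path that misses $S$ was deleted when its source was peeled, so each source has at most $d$ such paths. Hence $|R(s)\setminus R(S)|\le d$ for every vertex $s$, which gives the second claim.
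\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:peel}}

\begin{proof}
Assume $d>0$, and consider $Q$ at the last time that line~\ref{line:record} changed $d$ and $T$. All of its sources lie in $T$, and $|Q|\ge d|T|$ by the choice of $x$. Let $q_e$ be the fraction of the paths in $Q$ whose bottleneck is $e$, so that $\sum_eq_e=1$.

No vertex could be hit at that time, so $q_e\le1/(K\rho)$. Also, a path in $Q$ with bottleneck $e$ has its source in $W_e\cap T$ and its target in $W_e$, so
$$
q_e\le\frac{f_e|T|\cdot f_en}{d|T|}=\frac{f_e^2n}{d}.
$$
Apply the first of these bounds, and then the geometric mean of the two. As $d\le n$, we get
\begin{align*}
\frac{kd}{\rho}\,q_e&\le\frac{kn}{K\rho^2}=\frac{n}{\alpha\rho^2}\le1,\\
\frac{kd}{\rho}\,q_e&\le\frac{kd}{\rho}\cdot f_e\sqrt{\frac{n}{dK\rho}}
\le Kf_e\sqrt{\frac{n^2}{\alpha^3k\rho^3}}\le Kf_e,
\end{align*}
where the last inequalities of the two lines are exactly the two hypotheses. Thus $(kd/\rho)\,q_e\le\min\{1,Kf_e\}$, and summing over $e$ proves the lemma.
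\end{proof}

\subsubsection{Final Analysis}

Each query reveals $e$ with probability at least $f_e/3$. Since $1-\exp(-y/3)\ge\frac14\min\{1,y\}$ for $y\ge0$,
$$
\E[\ALG_K]\ge\sum_e\bigl(1-\exp(-Kf_e/3)\bigr)\ge A/4 .
$$
For $U\in\{S,V\}$, every $e\in R(U)$ has $f_e\ge1/|U|$, and therefore
\begin{equation}\label{eq:sample}
|R(U)|\le\max\{1,|U|/K\}\cdot A .
\end{equation}
If $\rho=n/K$, then \eqref{eq:sample} gives $\OPT_k\le|R(V)|\le\rho A$. Otherwise the hypotheses of Lemma~\ref{lem:peel} hold, and the two lemmas together with \eqref{eq:sample} give
$$
\OPT_k\le|R(S)|+kd\le(1+2\rho\ln n)A+\rho A\le2\rho\,(1+\ln n)A .
$$
In both cases we obtain the ratio in Theorem~\ref{thm:upper}.

\subsection{Running Time Analysis}

Dijkstra's algorithm finds the shortest-path tree $\Gamma_s$ of every vertex $s$ in total time $\tilde O(n(n+m))$. The initial values of $\deg_Q$ and $\bc_Q$ are obtained from subtree sizes in time $O(n^2)$ and are kept in arrays. For each $s$ we also keep a copy of $\Gamma_s$, pruned to $s$ and its remaining targets. Hitting $x$ removes the subtree of $x$, if present, from each copy with $s\neq x$. Hitting or peeling $x$ removes everything below the root from the copy of $\Gamma_x$. So an iteration that deletes $D$ paths can choose $x$ and list the endpoints of these paths in time $O(n+D)$. This also updates $|Q|$ and $\deg_Q$.

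We update $\bc_Q$ as in~\cite{GWW}. In either kind of iteration every deleted path contains $x$, so it is the union of two root paths of $\Gamma_x$ that share only $x$. Put a token on each endpoint of each deleted path. Then $\bc_Q(x)$ drops by $D$, and for $y\ne x$ the value $\bc_Q(y)$ drops by the number of tokens in the subtree of $y$ in $\Gamma_x$. One traversal of $\Gamma_x$ computes all of these numbers.

There are at most $2n$ iterations and at most $n^2$ deleted paths, so the loop takes time $O(n^2)$. This completes the proof of Theorem~\ref{thm:upper}.

\section{Lower Bound}

The remaining half of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:lower}
For all $n,\alpha,k$ as in Theorem~\ref{thm:main}, there is an $n$-vertex weighted graph with unique shortest paths on which every randomized non-adaptive algorithm has, for some assignment of distinct capacities,
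$$
\frac{\OPT_k}{\E[\ALG_K]}=\Omega\!\left(\frac{\rho}{\log n}\right).
$$
\end{theorem}

\subsection{Construction}

We build an acyclic digraph $H$ and then turn it into an undirected graph $G$. The positive integers $\tau$ and $N=2^h$ are chosen at the end of this subsection.

\paragraph{Butterflies and filler vertices.}
The digraph $H$ contains $k$ disjoint butterflies. The $i$-th has a vertex $(i,\ell,p)$ for each \emph{level} $\ell\in\{0,\dots,h\}$ and each \emph{address} $p\in\{0,1\}^h$. For $1\le\ell\le h$, there is a \emph{butterfly arc} of level $\ell$ from $(i,\ell-1,p)$ to $(i,\ell,p')$ whenever $p$ and $p'$ agree outside bit $\ell$. In addition, each address $p$ has $\tau$ \emph{filler vertices}, and each of these receives a \emph{filler arc}, of level $h+1$, from $(i,h,p)$ for every $i$.

Filler vertices are sinks, and bit $\ell$ of the address can change only on an arc of level $\ell$. Hence any two vertices of $H$ are joined by at most one directed path.

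\paragraph{The comb.}
Let $\nu$ be the number of vertices of $H$, and give them \emph{positions} $1,\dots,\nu$ in topological order. To form $G$, replace each arc from position $j$ to position $j'$ by an undirected edge of weight $(1+1/\nu)(j'-j)$. We continue to call these edges arcs. Add a new path $z_1\cdots z_\nu$, the \emph{spine}, in which $z_j$ has position $j$. Join each $z_j$ to the vertex of $H$ at position $j$ by an edge called a \emph{tooth}. The spine and the teeth form a tree, the \emph{comb}, and each of its edges has weight $1$.

\paragraph{Capacity distribution.}
In butterfly $i$, choose a uniformly random vertex $s_i$ of level $0$. A vertex of $H$ is \emph{hot} if it is reachable in $H$ from some $s_i$; this includes $s_i$ itself. An arc is \emph{hot} if its tail is hot, and \emph{cold} otherwise. All vertices of level $h$ are hot, so every cold arc is a butterfly arc.

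Let $a$ be the least positive integer with $2^a\ge\sqrt{kN}$, so that $2^a\le2\sqrt{kN}$. From smallest to largest capacity, the edges of $G$ are ordered as follows, with ties broken arbitrarily:
\begin{enumerate}
\item the spine edges, in uniformly random order;
\item the teeth;
\item the cold arcs, by increasing distance $|\ell-a|$ of their level $\ell$ from $a$;
\item the hot arcs, by decreasing level.
\end{enumerate}
On a directed path of $H$, the cold arcs form a prefix. If this prefix is empty, the bottleneck is the last arc of the path. Otherwise it is the cold arc whose level is closest to $a$.

\paragraph{Size and padding.}
Let
$$
\tau_0:=\frac{n}{\alpha\rho}=\max\left\{k,\ \min\left(\sqrt{n/\alpha},\ (kn)^{1/3}\right)\right\},
\qquad \tau:=\lceil\tau_0\log n\rceil\le2\tau_0\log n .
$$
If $4\tau>n$, then $\rho\le n/\tau_0<8\log n$, and a graph with a single edge already proves Theorem~\ref{thm:lower}. Otherwise, let $N=2^h\ge1$ be the power of two with $n/8<N\tau\le n/4$. Then
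$$
k(h+1)\le k\log n\le\tau ,
$$
so $G$ has $2\nu=2N(k(h+1)+\tau)\le n$ vertices. We pad it to $n$ vertices with isolated vertices, which reveal nothing and are ignored below.

\subsection{Analysis}

We first determine all shortest paths of $G$.

\begin{lemma}\label{lem:comb}
Any two distinct vertices of $G$ are joined by a unique shortest path. It is the directed path of $H$ between them if there is one, and their path in the comb otherwise.
\end{lemma}

\begin{proof}
Suppose that the positions of the two vertices differ by $\Delta<\nu$, and that $r\in\{0,1,2\}$ of them lie in $H$. Their path in the comb has length $\Delta+r$.

A path that uses both an arc and a comb edge visits the spine, so it contains at least $r$ teeth. Each of its other edges weighs at least the change of position along it, and an arc weighs strictly more. So the path is longer than $\Delta+r$.

A path that uses only arcs has $r=2$. If its positions are monotone, it is the unique directed path between the two vertices, and its length is $(1+1/\nu)\Delta<\Delta+2$. If not, its absolute changes of position add up to at least $\Delta+2$, so it is longer than $\Delta+2$.
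\end{proof}

\paragraph{Upper bound on $\E[\ALG_K]$.}
The main step is to count what one query reveals.

\begin{lemma}\label{lem:single}
For every fixed vertex $u$, the set $R(u)$ contains, in expectation, $O(\tau)$ comb edges, $O(\tau)$ hot arcs, and $O(\tau+\sqrt{kN})$ cold arcs.
\end{lemma}

\begin{proof}
\textbf{Comb edges.} By Lemma~\ref{lem:comb}, these are revealed only by paths inside the comb. Let $j$ be the position of $u$. The only tooth that $u$ can reveal is the one at $z_j$. The $t$-th spine edge to the left or right of $z_j$ is revealed only if it is the smallest of the first $t$ on that side, which has probability $1/t$. The expected total is at most $1+2\sum_{t\le\nu}1/t=O(\log n)=O(\tau)$.

Again by Lemma~\ref{lem:comb}, every arc in $R(u)$ is the bottleneck of a directed path of $H$ that starts or ends at $u$. So from now on let $u$ lie in $H$.

\medskip\noindent\textbf{Hot arcs.} A hot bottleneck is the last arc of a path whose first vertex is hot. Paths that end at $u$ thus contribute only arcs entering $u$, of which there are at most $2k\le2\tau$. Paths that start at $u$ contribute only if $u$ is a hot butterfly vertex. A butterfly vertex $u=(i,\ell,p)$ is hot exactly when $p$ agrees with the address of $s_i$ in its last $h-\ell$ bits, which has probability $2^{\ell-h}$. It reaches at most $(\tau+2)2^{h-\ell}$ vertices of $H$, so these paths contribute at most $\tau+2$ arcs in expectation.

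\medskip\noindent\textbf{Cold arcs.} Let $e$ be a cold bottleneck, and recall that it is the cold arc of its path whose level is closest to $a$.
\begin{itemize}
\item If the path starts at $u$, then $e$ is among its first $a$ arcs. At most two butterfly arcs leave any vertex, so there are fewer than $2^{a+1}\le4\sqrt{kN}$ choices for $e$.
\item If the path ends at $u$ and $e$ has level $\ell\ge a$, then the head of $e$ agrees with $u$ in the first $\ell$ address bits. So there are at most $\sum_{\ell\ge a}2k\cdot2^{h-\ell}\le4kN/2^a\le4\sqrt{kN}$ choices for $e$.
\item If the path ends at $u$ and $e$ has level less than $a$, then $e$ is the last cold arc of the path. Its head is therefore $u$ or a hot butterfly vertex that reaches $u$. Every vertex of the latter kind lies on the unique directed path from some $s_i$ to $u$. Two butterfly arcs enter each possible head, so there are at most $2(1+k(h+1))\le2\tau+2$ choices for $e$.\qedhere
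\end{itemize}
\end{proof}

Now fix a set $X$ of at most $K$ vertices. By Lemma~\ref{lem:single}, it reveals $O(K\tau)$ comb edges and hot arcs in expectation. For the cold arcs, the definition of $\tau_0$ leaves two possibilities.
\begin{itemize}
\item If $\tau_0\ge(kn)^{1/3}$, then $kN\le kn/\tau\le\tau^2$, and Lemma~\ref{lem:single} again gives $O(K\tau)$.
\item If $\tau_0\ge\sqrt{n/\alpha}$, then the number of butterfly arcs in the entire graph is only
$$
2khN\le\frac{kn\log n}{\tau}\le\frac{kn}{\tau_0}\le\alpha k\tau_0\le K\tau .
$$
\end{itemize}
Thus $\E|R(X)|=O(K\tau)$. A non-adaptive algorithm chooses $X$ independently of the capacities, so the same bound holds when $X$ is its random query set. By averaging, there is a fixed outcome of the capacities for which
$$
\E[\ALG_K]=O(K\tau)=O\!\left(\frac{kn\log n}{\rho}\right).
$$

\paragraph{Lower bound on $\OPT_k$ and conclusion.}
In every outcome, each filler arc leaving butterfly $i$ is the last arc of a directed path from $s_i$. This path is a shortest path by Lemma~\ref{lem:comb}, and all of its arcs are hot, so the filler arc is its bottleneck. The queries $s_1,\dots,s_k$ therefore reveal all filler arcs, and
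$$
\OPT_k\ge kN\tau>kn/8 .
$$
Dividing by the bound on $\E[\ALG_K]$ proves Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}.

\end{document}
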